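\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
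\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The variety of Lie bialgebra structures]
{Dimension and largest components of the variety of Lie bialgebra
structures on a classical Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a classical simple complex Lie algebra of sufficiently large
rank, and let $\alpha$ be the largest dimension of an abelian subalgebra.
We prove that the variety of Lie bialgebra structures on $\g$ has dimension
\[
 \binom{\alpha+1}2\quad\text{for }
 \mathfrak{sl}_n,\ \mathfrak{sp}_{2n},\ \mathfrak{so}_{2n},
 \qquad
 \binom{\alpha+1}2+3(n-1)\quad\text{for }\mathfrak{so}_{2n+1},
\]
and we list its components of maximal dimension. They consist of skew
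solutions of the classical Yang--Baxter equation. For an arbitrary Lie
subalgebra of $\mathfrak{gl}_N$, the varieties of skew solutions and of all
solutions have dimensions $\alpha^2/2$ and $\alpha^2$ up to an error
$O(N^{19/5})$. As an application, we find the dimension at the identity of
the variety of constant quantum $R$-matrices in large size: asymptotically
in general, and exactly under the condition $R_{21}R=1$.
\end{abstract}

\maketitle

\section{Introduction}

The classical Yang--Baxter equation describes Poisson--Lie groups and the
first-order terms of quantum groups. For a finite-dimensional complex Lie
algebra $\g$ and $r\in\g\otimes\g$, put
$\CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$, and consider the
reduced varieties
\begin{gather*}
 \cR(\g)=\{r\in\g\otimes\g:\CYB(r)=0\},\qquad
 \cT(\g)=\cR(\g)\cap\Lambda^2\g,\\
 \cB(\g)=\{r\in\Lambda^2\g:\CYB(r)\text{ is $\g$-invariant}\}.
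\end{gather*}
If $\g$ is simple, the cobrackets $x\mapsto x\cdot r$ identify $\cB(\g)$
with the variety of all Lie bialgebra structures on $\g$ \cite{Dr1}, and
$\cT(\g)$ with the subvariety of triangular ones. Each of these structures
can be quantised \cite{Dr2,EK}. Thus $\dim\cB(\g)$ counts the parameters in
the classical limit of a quantum group deforming $\g$.

The non-triangular structures on a simple Lie algebra were classified by
Belavin and Drinfeld \cite{BD}. Up to conjugacy and scaling, they form
finitely many affine spaces of dimension at most $\binom{\rk\g}2$; see also
\cite[Theorem~2.3]{GG1}. Hence
\begin{equation}\label{eq:BD}
 \dim\bigl(\cB(\g)\setminus\cT(\g)\bigr)\le\dim\g+\binom{\rk\g}2+1.
\end{equation}

Much less is known about triangular structures. They correspond to
subalgebras of $\g$ with a nondegenerate $2$-cocycle. Belavin and Drinfeld
observed that a classification would include that of all abelian
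subalgebras, and is therefore out of reach. Stolin listed the solutions for
$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ \cite{Stolin}, and Ciccoli--Guerra
computed varieties of Lie bialgebras in low dimension \cite{CG}. The same
contrast appears for Lagrangian subalgebras. Evens--Lu found all components
of the variety of Lagrangian subalgebras of $\g\oplus\g$ \cite{EvensLu}, but
the problem for the triangular double $\g\ltimes\g^*$, studied by Evens--Li
\cite{EvensLi}, again involves all abelian subalgebras.

Gerstenhaber and Giaquinto considered $\cT(\g)$ as an algebraic variety and
asked for a description of it \cite[\S1]{GG1}. They used a large abelian
subalgebra to show that $\dim\cT(\mathfrak{sl}_n)$ is at least about
$n^4/32$, far more than \eqref{eq:BD} \cite[Proposition~4.3]{GG1}. The
ambient space has dimension about $n^4/2$, and we know of no earlier upper
bound with the correct leading term.

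We determine the dimension and the maximal-dimensional components for all
classical Lie algebras of large rank. Write $\alpha(\g)$ for the largest
dimension of an abelian subalgebra. The first result,
Theorem~\ref{thm:universal} below, needs no semisimplicity.

\begin{theoremA}
For every Lie subalgebra $\g\subseteq\mathfrak{gl}_N$, with
$\alpha=\alpha(\g)$,
\[
 0\le\dim\cT(\g)-\binom\alpha2\le28N^{19/5},\qquad
 0\le\dim\cR(\g)-\alpha^2\le28N^{19/5}.
\]
\end{theoremA}

The brackets of pairs of tangent vectors to a family of solutions span a
space of dimension at most $N^4$. We project these brackets onto many
independent pairs of slices, and deduce that almost all slices commute.

For the classical algebras, the values of $\alpha$ are due to Schur and
Mal'cev \cite{Schur,Malcev}. For $n\ge4$ they are as follows.
\[
\begin{array}{ccccc}
\toprule
\g&\mathfrak{sl}_n&\mathfrak{sp}_{2n}&\mathfrak{so}_{2n}&\mathfrak{so}_{2n+1}\\
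\midrule
\alpha&\lfloor n^2/4\rfloor&\binom{n+1}2&\binom n2&\binom n2+1\\
\bottomrule
\end{array}
\]
Let $G$ be the corresponding connected classical group. By a
\emph{standard nilradical} we mean the nilradical $\fu$ of the stabiliser in
$\g$ of a subspace of $\C^n$ if $\g=\mathfrak{sl}_n$, and of a maximal
isotropic subspace otherwise. It is abelian except for
$\mathfrak{so}_{2n+1}$, where it is free two-step nilpotent on $n$
generators. Our main result is Theorem~\ref{thm:exact}.

\begin{theoremB}
For all sufficiently large $n$, the varieties $\cB(\g)$ and $\cT(\g)$ have
the same maximal-dimensional irreducible components, and the following hold.
\begin{enumerate}
\item[(i)] For $\g=\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ or
$\mathfrak{so}_{2n}$, the dimension is $\binom{\alpha+1}2$. The components
of this dimension are the varieties $G\cdot\Lambda^2\fu$, where $\fu$ is a
standard nilradical of dimension $\alpha$. There are two for
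$\mathfrak{so}_{2n}$ and for $\mathfrak{sl}_n$ with $n$ odd, and one
otherwise.
\item[(ii)] For $\g=\mathfrak{so}_{2n+1}$, the dimension is
$\binom{\alpha+1}2+3(n-1)$. There is one component of this dimension. It is
the closure of the set of $G$-conjugates of the elements
\[
 x_1\wedge z+x_2\wedge[x_1,x_2]+r',\qquad
 x_1,x_2\in\fu,\quad z\in[\fu,\fu],\quad r'\in\Lambda^2[\fu,\fu].
\]
\end{enumerate}
\end{theoremB}

In case (i), the conjugates of the Gerstenhaber--Giaquinto solutions thus
form a largest family. In case (ii), a general member of the largest family
is not supported on any abelian subalgebra. Both statements come from a
description of all families of nearly maximal dimension
(Theorem~\ref{thm:structure}).

\begin{theoremC}
Let $\g$ be classical and $n$ sufficiently large. Every irreducible closed
subvariety of $\cT(\g)$ of dimension at least $\binom\alpha2-n^3/1000$ is
contained in $G\cdot\cT(\fu)$ for a standard nilradical $\fu$.
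\end{theoremC}

To prove this, we show that a general member of such a family is fixed by
the square-zero subalgebra attached to an isotropic subspace of small
corank $t$. A count of parameters then gives an inequality
$t\le\frac45+O((t+1)^2/n)$, which forces $t=0$. The general plan of fixing a
small part of a structure and counting the rest goes back to Sims's
enumeration of $p$-groups \cite{Sims}. Neretin and Poonen used it for
varieties of algebras \cite{Neretin,Poonen}.

The application concerns the variety $\cQ_n$ of all
$R\in\operatorname{End}(\C^n\otimes\C^n)$ with
$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$, and its subvariety $\cQ_n^u$
defined by $R_{21}R=1$. The structure of $\cQ_n$ is known for $n=2$
\cite{Hietarinta} and is posed as a problem in \cite[\S2]{GG2}. We treat
the components that pass through the identity (Theorem~\ref{thm:quantum}).

\begin{theoremD}
The local dimension of $\cQ_n$ at the identity is $n^4/16+O(n^{19/5})$. For
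all sufficiently large $n$, the local dimension of $\cQ_n^u$ at the identity
is $a(a+3)/2$, where $a=\lfloor n^2/4\rfloor$.
\end{theoremD}

Some restriction on $n$ is necessary in Theorem~B
(Example~\ref{ex:small}). The threshold given by our proof is effective but
very large, and we do not determine the best one. Nothing is claimed about
components of $\cQ_n$ that avoid the identity.

Section~\ref{sec:prelim} sets up the notation and three elementary lemmas,
and Section~\ref{sec:universal} proves Theorem~A.
Section~\ref{sec:stab} studies tensors with large stabilisers.
Theorems~B and~C are proved in Section~\ref{sec:classical} and illustrated
in Section~\ref{sec:examples}. The quantum equation is treated in
Section~\ref{sec:quantum}.

\section{Preliminaries on the Yang--Baxter bracket}\label{sec:prelim}

Here we record the conditions satisfied by tangent vectors to a family of
solutions, prove a rank estimate for the linearised equation, and describe
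the four classical series in a uniform way. We work over $\C$. All constants
implied by the $O$-notation are absolute.

\subsection{The bracket and tangent spaces}

Put $\br XY=\CYB(X+Y)-\CYB(X)-\CYB(Y)$. The \emph{slices} of
$X\in\g\otimes\g$ at $\xi\in\g^*$ are $X'\xi=(1\otimes\xi)X$ and
$X''\xi=(\xi\otimes1)X$. In these terms,
\begin{equation}\label{eq:bracket}
 \br XY(\xi,\eta,\zeta)
 =\xi([X'\eta,Y'\zeta])+\eta([X''\xi,Y'\zeta])+\zeta([X''\xi,Y''\eta])
 +(X\leftrightarrow Y).
\end{equation}
On $\Lambda^2\g$ this is the Schouten bracket: up to a fixed nonzero factor,
\begin{equation}\label{eq:schouten}
 \br r{x\wedge y}=(x\cdot r)\wedge y-(y\cdot r)\wedge x.
\end{equation}
The \emph{carrier} of $r\in\Lambda^2\g$ is the span of its slices. If
$r\in\cT(\g)$, the carrier is a subalgebra, as one sees by taking $\zeta$ in
its annihilator in \eqref{eq:bracket}. We write
$\g_r=\{x\in\g:x\cdot r=0\}$.

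\begin{lemma}\label{lem:tangent}
Let $r$ be a smooth point of a subvariety $Z\subseteq\cR(\g)$, and put
$T=T_rZ$. Then $\br rT=0$, and the span $\br TT$ has dimension at most
$(\dim\g)^2$.
\end{lemma}

\begin{proof}
For $X,Y\in T$, choose an analytic germ
$\gamma(s,t)=r+sX+tY+stW+\cdots$ in $Z$. The coefficients of $s$ and $st$ in
$\CYB(\gamma)$ give $\br rX=0$ and $\br XY=-\br rW$.
\end{proof}

The next observation is standard for spaces of matrices of bounded rank; see
Flanders \cite{Flanders}.

\begin{lemma}\label{lem:flanders}
If $f$ has maximal rank in a linear space of linear maps, then
$g(\ker f)\subseteq\operatorname{im}f$ for every $g$ in that space.
\end{lemma}

\begin{proof}
Otherwise $f+sg$ has rank greater than $\rk f$ for small $s\ne0$.
\end{proof}

\subsection{A rank estimate}

\begin{lemma}\label{lem:rank}
Let $C\subseteq F$ be finite-dimensional vector spaces, and let
$\delta\colon C\to\Lambda^2F$ be linear, of rank $\rho$ and with kernel $K$.
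Define $\partial\colon\Lambda^2C\to\Lambda^3F$ by
$\partial(x\wedge y)=\delta x\wedge y-\delta y\wedge x$. Then
\begin{enumerate}
\item[(i)] $\rk\partial\ge(\rho^2-10\rho)/12$;
\item[(ii)] $\rk\partial\ge\rho(\dim K-2\rho)$;
\item[(iii)] $\Lambda^2K$ has codimension at most $3\rho^2$ in
$\ker\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis of $F$, give its $i$th vector weight $2^i$, and order exterior
monomials by total weight. The leading term of a product is then the product
of the leading terms, provided the latter is nonzero.

Choose a basis $(x_i)$ of $C$ with increasing leading monomials $\lambda_i$
and leading coefficients one. By subtracting from each $x_i$ a combination
of its predecessors, we arrange that the nonzero vectors $\delta x_i$ have
distinct leading monomials $\mu_i$. Call their indices \emph{active}. There
are $\rho$ active indices, and the remaining $x_i$ form a basis of $K$.

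(i) Discard the active pairs $\{i,j\}$ for which $\lambda_j$ divides $\mu_i$
or $\lambda_i$ divides $\mu_j$. There are at most $2\rho$ of these. For any
other active pair, $\partial(x_i\wedge x_j)$ has leading monomial
$\mu_i\lambda_j$ or $\mu_j\lambda_i$, unless the two leading terms cancel.
Cancellation requires $\delta x_i$ and $\delta x_j$ to have leading terms
$s_ih\wedge\lambda_i$ and $s_jh\wedge\lambda_j$, for one basis vector $h$
and with $s_j=-s_i\ne0$. The pairs with this property form a bipartite
graph, so there are at most $\rho^2/4$ of them. At least
$\binom\rho2-2\rho-\rho^2/4=(\rho^2-10\rho)/4$ pairs remain. A cubic
monomial has at most three factorisations $\mu_i\lambda_j$, which gives (i).

(ii) Let $i$ be active, and let $j$ be an inactive index such that
$\lambda_j$ divides none of the monomials $\mu_k$. There are at least
$\dim K-2\rho$ such $j$. The vectors
$\partial(x_i\wedge x_j)=\delta x_i\wedge x_j$ have pairwise distinct
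leading monomials.

(iii) By (ii), the codimension is
$\rho\dim K+\binom\rho2-\rk\partial\le3\rho^2$.
\end{proof}

\subsection{Classical Lie algebras and isotropic subspaces}
\label{subsec:classical}

Let $\g$ be $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$ or
$\mathfrak{so}_{2n+1}$. We attach to it a module $U$ with a nondegenerate
invariant form satisfying $(u,v)=\varepsilon(v,u)$, where
$\varepsilon=\pm1$. In the orthogonal and symplectic cases, $U$ is the
defining module, and every vector is called \emph{pure}. For
$\g=\mathfrak{sl}(V)$, we take $U=V\oplus V^*$ with its symmetric form, and
the pure vectors are those in $V\cup V^*$. Put $N=\dim U\in\{2n,2n+1\}$.

\begin{definition}
A subspace $I\subseteq U$ is \emph{admissible} if it is isotropic and
spanned by pure vectors. Its \emph{corank} is $n-\dim I$. Its \emph{width}
$w(I)$ is $\dim I$ in the orthogonal and symplectic cases. For
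$\mathfrak{sl}(V)$ we write $I=I_+\oplus I_-$ and put
$w(I)=\min\{\dim I_+,\dim I_-\}$. We set
\[
 \fa(I)=\{x\in\g:xU\subseteq I\},\qquad
 \fc(I)=\{x\in\g:xI=0\}=\{x\in\g:xU\subseteq I^\perp\}.
\]
\end{definition}

The space $\fa(I)$ is $\Lambda^2I$, $S^2I$ or $I_+\otimes I_-$, according to
the type. It is spanned by the operators
\[
 pq\colon u\longmapsto(q,u)p-\varepsilon(p,u)q,
\]
with $p,q\in I$, or with $p\in I_\pm$ and $q\in I_\mp$ for
$\mathfrak{sl}(V)$. It kills $I^\perp$. Hence $xy=yx=0$ for $x\in\fa(I)$ and
$y\in\fc(I)$, and $\fa(I)$ is central in the subalgebra $\fc(I)$. If $I$ has
corank $t$ and $I'$ is an admissible hyperplane of $I$, then
\begin{equation}\label{eq:dims}
\begin{gathered}
 \dim\fa(I)\le n\,w(I),\qquad \dim\fa(I)/\fa(I')\ge w(I)-1,\\
 \dim\fc(I)/\fa(I)\le N\dim(I^\perp/I)\le(2t+1)N.
\end{gathered}
\end{equation}
Every admissible subspace lies in one of corank zero. The standard
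nilradicals are the algebras $\fc(I)$ with $I$ of corank zero, and for these
$\fc(I)=\fa(I)$ unless $N$ is odd. Let $a$ be the maximum of $\dim\fa(I)$.
For $n\ge4$ we have $a=\alpha$ if $N$ is even and $a=\alpha-1$ if $N$ is
odd. In every case $a-1\ge n^2/5$ for large $n$.

\section{A universal bound for linear Lie algebras}\label{sec:universal}

In this section $\g$ is any Lie subalgebra of $\mathfrak{gl}_N$. We show
that most of a tangent space to a family of solutions is supported on one
abelian subalgebra. This statement will also start the proof of Theorem~C.

\begin{proposition}\label{prop:abelian}
Let $T\subseteq\g\otimes\g$ be a subspace with $\dim\br TT\le N^4$. There is
an abelian subalgebra $\fe\subseteq\g$ such that $T\cap(\fe\otimes\fe)$ has
codimension at most $28N^{19/5}$ in $T$.
\end{proposition}

\begin{proof}
For $N\le3$ take $\fe=0$. Otherwise put
\[
 m=\lceil N^{8/5}\rceil,\qquad h=\lceil N^{1/5}\rceil,\qquad
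 c=3N^4/m^2\le3N^{4/5}<m.
\]
Let $\xi_1,\ldots,\xi_{(h+2)m}\in\g^*$. Define
\[
 T_k=\{X\in T:X'\xi_i=X''\xi_i=0\text{ for all }i\le k\}.
\]
Let $E'_k$ and $E''_k$ be the spans of all slices $X'\eta$ and $X''\eta$,
respectively, with $X\in T_k$ and $\eta\in\g^*$. Put $E_k=E'_k+E''_k$. We
take the sequence $(\xi_i)$ in a dense open set on which each $\dim T_k$ is
minimal and each $\dim E_k$ is constant. The spaces $E_k$ decrease, so for
some $j\in\{2m,3m,\ldots,(h+1)m\}$ and $k=j+m$ we have
\begin{equation}\label{eq:stationary}
 \dim E_j/E_k\le N^2/h.
\end{equation}

\emph{Localising a slice.}
The map $X\mapsto(X'\xi_i,X''\xi_i)_{i\le k}$ on $T$ depends linearly on
$(\xi_1,\ldots,\xi_k)$, has maximal rank, and has kernel $T_k$. Let
$X_0\in T_k$ and $\eta\in\g^*$, and write $x'=X_0'\eta$ and
$x''=X_0''\eta$. By Lemma~\ref{lem:flanders}, for each $p\le k$ there is
$X\in T$ whose slices at $\xi_p$ are $x',x''$ and whose slices at the other
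$\xi_i$, $i\le k$, vanish.

\emph{Projecting the brackets.}
Choose such an $X$ with $p\le m$. In the same way choose $Y\in T$ with
slices $y',y''$ at $\xi_q$, where $m<q\le2m$. Let $p'\le m<q'\le2m$ and
$j<l\le k$. All slices of $X$ and $Y$ at $\xi_l$ vanish, so
\eqref{eq:bracket} gives
\begin{align*}
 \br XY(\xi_l,\xi_{p'},\xi_{q'})&=\delta_{pp'}\delta_{qq'}\,\xi_l([x',y']),\\
 \br XY(\xi_{p'},\xi_l,\xi_{q'})&=\delta_{pp'}\delta_{qq'}\,\xi_l([x'',y']),\\
 \br XY(\xi_{p'},\xi_{q'},\xi_l)&=\delta_{pp'}\delta_{qq'}\,\xi_l([x'',y'']).
\end{align*}
Put $\pi=(\xi_{j+1},\ldots,\xi_k)\colon\g\to\C^m$. By the first line, a
linear image of $\br TT$ contains the direct sum of $m^2$ copies of
$\pi([E'_k,E'_k])$, one for each pair $(p,q)$. The other lines give the same
conclusion for $[E''_k,E'_k]$ and $[E''_k,E''_k]$. Therefore
\begin{equation}\label{eq:projection}
 \dim\pi([E_k,E_k])\le c.
\end{equation}

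\emph{Bounding the ranks.}
For $\zeta\in\g^*$, let $B_\zeta(x,y)=\zeta([x,y])$, regarded as a form on
$E_j$. The closed cone
\[
 D=\{\zeta\in\g^*:\rk B_\zeta\le2N^2/h\}
\]
depends only on $\xi_1,\ldots,\xi_j$. By \eqref{eq:stationary}, it contains
every $\zeta$ that vanishes on $[E_k,E_k]$. By \eqref{eq:projection}, its
preimage under $\pi^*\colon\C^m\to\g^*$ has dimension at least $m-c>0$. With
$\xi_1,\ldots,\xi_j$ fixed, this holds for a general linear map $\pi^*$.
Hence $D$ has codimension at most $c$.

The matrix entries span $\g^*$. At a smooth point of a largest component of
$D$, choose at most $c$ entries spanning a complement $L$ to the tangent
space. Then $D+L$ is dense in $\g^*$. If $\zeta$ is a matrix entry, then
$\rk B_\zeta\le2N$. It follows that
\[
 \rk B_\zeta\le2N^2/h+2Nc\le8N^{9/5}\qquad\text{for every }\zeta\in\g^*.
\]

\emph{The abelian subalgebra.}
We finish as in the theorem of Duflo--Vergne on generic stabilisers
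\cite{DV}. Let $\fe\subseteq E_j$ be the radical of a form $B_\zeta$ of
maximal rank. Lemma~\ref{lem:flanders} gives $B_\eta(\fe,\fe)=0$ for all
$\eta$, so $\fe$ is abelian. Since $T_j\subseteq E_j\otimes E_j$ and
$j\le6N^{9/5}$, the codimension of $T\cap(\fe\otimes\fe)$ in $T$ is at most
\[
 2jN^2+2N^2\dim(E_j/\fe)\le12N^{19/5}+16N^{19/5}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:universal}
The inequalities of Theorem~A hold for every Lie subalgebra
$\g\subseteq\mathfrak{gl}_N$.
\end{theorem}

\begin{proof}
If $\fe$ is abelian, then $\fe\otimes\fe\subseteq\cR(\g)$ and
$\Lambda^2\fe\subseteq\cT(\g)$. This gives the lower bounds. For the upper
bounds, apply Lemma~\ref{lem:tangent} and Proposition~\ref{prop:abelian} at
a smooth point of a largest component. In the skew case,
$T\cap(\fe\otimes\fe)\subseteq\Lambda^2\fe$.
\end{proof}

\section{Tensors with large stabilisers}\label{sec:stab}

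From now on $\g$ is classical, with the notation of
Section~\ref{subsec:classical}. We show that a tensor killed by most of a
large abelian subalgebra is killed by all of some $\fa(I)$, and we estimate
the space of such tensors. We regard $x\in\g$ as the bilinear form
$(xu,u')$, and hence elements of $\Lambda^2\g$ as $4$-linear forms on $U$.

\subsection{Abelian and square-zero subalgebras}

\begin{lemma}\label{lem:squarezero}
Let $I$ be admissible of corank $t$, with $I=0$ or $w(I)\ge1$. Let $\fe$ be
an abelian subalgebra with $\fa(I)\subseteq\fe\subseteq\fc(I)$. There is an
admissible $J$ of corank zero such that $\fe\cap\fa(J)$ has codimension at
most $2t+2$ in $\fe$. In particular, every abelian subalgebra has this
property with $t=n$.
\end{lemma}

\begin{proof}
Let $u\in U$ be general and put $\fe_0=\{x\in\fe:xu=0\}$.
Lemma~\ref{lem:flanders}, applied to the maps $x\mapsto xu$, gives
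$\fe_0U\subseteq\fe u$. Since $\fe$ is abelian, $\fe_0$ kills $\fe u$. Thus
any two elements of $\fe_1=\fe_0+\fa(I)$ have product zero on $U$. The space
$\fe_1U$ is therefore admissible. Let $J$ be an admissible subspace of
corank zero containing it, so that $\fe_1\subseteq\fa(J)$.

We have $\fe/\fe_1\cong\fe u/\fa(I)u$ and $\fe u\subseteq I^\perp$. The
formula for $pq$ shows that $\fa(I)u\supseteq I\cap u^\perp$. Hence
$\dim\fe/\fe_1\le\dim(I^\perp/I)+1\le2t+2$.
\end{proof}

\subsection{From approximate to exact invariance}

Fix a subspace $\fs\subseteq\g$. Call an admissible subspace $J$
\emph{$k$-full} if $(\fs\cap\fa(J'))U=J'$ for every admissible
$J'\subseteq J$ of codimension less than $k$.

\begin{lemma}\label{lem:full}
Suppose that $J$ is $k$-full and $w(J)\ge k\ge1$. Every $k$-linear form $v$
on $U$ that is killed by $\fs\cap\fa(J)$ is killed by $\fa(J)$.
\end{lemma}

\begin{proof}
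We use induction on $k$. If $k=1$, then $v$ vanishes on
$(\fs\cap\fa(J))U=J$, as required. Let $k\ge2$, and let $u_1,\ldots,u_k$ be
general pure vectors. For $\mathfrak{sl}(V)$, each is general in a
prescribed summand of $U$. It suffices to show that the functional
\[
 \phi(x)=(x\cdot v)(u_1,\ldots,u_k)
\]
vanishes on $\fa(J)$.

The $u_s$ define linearly independent functionals $\bar u_s$ on $J$. The
hyperplane $J_s=J\cap u_s^\perp$ is admissible and $(k-1)$-full. Since
$\fa(J_s)$ kills $u_s$, its action commutes with inserting $u_s$ in the
$s$th argument. The induction hypothesis, applied to the resulting
$(k-1)$-linear form, shows that $\phi$ vanishes on $\fa(J_s)$. So $\phi$, as
an element of $\Lambda^2J^*$, $S^2J^*$ or $J_+^*\otimes J_-^*$, is divisible
by each $\bar u_s$.

This forces $\phi=0$ if $k\ge3$. It also does so if $\g=\mathfrak{sl}(V)$
and $u_1,u_2$ lie in the same summand. In the remaining case, $\phi$ is a
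multiple of $x\mapsto(xu_1,u_2)$. Fix a nonzero $x_0\in\fs\cap\fa(J)$. Then
$\phi(x_0)=0$, whereas $(x_0u_1,u_2)\ne0$ for general $u_1,u_2$. Hence
$\phi=0$.
\end{proof}

\begin{proposition}\label{prop:shrink}
Let $v$ be a $k$-linear form on $U$, with $1\le k\le4$. Let $I$ be
admissible of width $w\ge40$, and suppose that
$\dim(\fa(I)\cdot v)\le\kappa\le w^2/20$. There is an admissible
$J\subseteq I$ with
\[
 \fa(J)\cdot v=0,\qquad \dim I/J\le8\kappa/w,\qquad w(J)\ge3w/5.
\]
\end{proposition}

\begin{proof}
Let $\fs$ be the annihilator of $v$ in $\g$, and start with $J=I$. If $J$ is
not $4$-full, there are an admissible $J'\subseteq J$ of codimension at most
three and an admissible hyperplane $J''\subset J'$ with
$\fs\cap\fa(J')\subseteq\fa(J'')$. By \eqref{eq:dims},
\[
 \dim(\fa(J'')\cdot v)=\dim(\fa(J')\cdot v)-\dim\fa(J')/\fa(J'')
 \le\dim(\fa(J)\cdot v)-(w(J)-4).
\]
Replace $J$ by $J''$ and repeat. As long as at most $w/10$ steps have been
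made, the width is at least $3w/5$, and the next step lowers
$\dim(\fa(J)\cdot v)$ by at least $w/2$. The process therefore stops after
at most $2\kappa/w\le w/10$ steps. Each step lowers $\dim J$ by at most
four. The final subspace is $4$-full, and Lemma~\ref{lem:full} applies.
\end{proof}

For $r\in\Lambda^2\g$, let $t(r)$ be the least corank of an admissible $I$
with $w(I)\ge5$ and $\fa(I)\cdot r=0$. Put $t(r)=\infty$ if there is none.
Admissible subspaces with prescribed dimensions form projective varieties,
so each set $\{r:t(r)\le t\}$ is closed.

\begin{corollary}\label{cor:t}
Let $n$ be large, and let $J$ be admissible of corank zero. If
$\dim(\g_r\cap\fa(J))\ge a-\kappa$ with $0\le\kappa\le n^2/2000$, then
$t(r)\le80\kappa/n$.
\end{corollary}

\begin{proof}
We have $\dim\fa(J)\ge n^2/10$, so $w(J)\ge n/10$ by \eqref{eq:dims}. Also
$\dim(\fa(J)\cdot r)\le\kappa$, because $\dim\fa(J)\le a$. Apply
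Proposition~\ref{prop:shrink}.
\end{proof}

\subsection{The space of invariants}

\begin{lemma}\label{lem:invariants}
If $w(I)\ge5$, then $\Lambda^2\fc(I)$ has codimension at most $18N^2$ in the
space $(\Lambda^2\g)^{\fa(I)}$ of invariants.
\end{lemma}

\begin{proof}
Let $v$ be invariant, let $p\in I$ be pure and nonzero, and let
$u_1,\ldots,u_4\in p^\perp$ be general. Since $w(I)\ge5$, there is $q$ with
$pq\in\fa(I)$ and $(q,u_s)=\delta_{s1}$. The operator $pq$ sends $u_1$ to
$p$ and kills the other $u_s$. Invariance and continuity give
\begin{equation}\label{eq:vanish}
 v(p,u_2,u_3,u_4)=0\qquad\text{for all }u_2,u_3,u_4\in p^\perp.
\end{equation}
Thus $v(p,\cdot,\cdot,\cdot)$ lies in a space of dimension at most $3N^2$
that depends only on $p$.

Let $H=I$, or let $H$ be one of $I_\pm$ if $\g=\mathfrak{sl}(V)$. Fix
independent vectors $p_1,p_2,p_3\in H$. The equations
$v(p_i,\cdot,\cdot,\cdot)=0$ impose at most $9N^2$ linear conditions on an
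invariant $v$. Suppose that they hold, and let $p\in H$. For general
$u_2,u_3,u_4\in U$, some $p'\in p+\langle p_1,p_2,p_3\rangle$ is orthogonal
to all three. Then $v(p,u_2,u_3,u_4)=v(p',u_2,u_3,u_4)=0$ by
\eqref{eq:vanish}. Hence at most $18N^2$ conditions force
$v(I,\cdot,\cdot,\cdot)=0$, which means that the carrier of $v$ lies in
$\fc(I)$.
\end{proof}

\section{Triangular structures on classical Lie algebras}
\label{sec:classical}

We first show that the members of a large family satisfy $t(r)=0$. We then
solve the Yang--Baxter equation under this condition and compare the
dimensions of the resulting families.

\subsection{Families of nearly maximal dimension}

\begin{proposition}\label{prop:tzero}
Let $n$ be sufficiently large, and let $Z\subseteq\cT(\g)$ be closed and
irreducible with $\dim Z\ge\binom a2-n^3/1000$. Then $t(r)=0$ for every
$r\in Z$.
\end{proposition}

\begin{proof}
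The function $t(r)$ attains its maximum $t$ on a dense open subset
$Z^\circ\subseteq Z$.

\emph{A first estimate.}
Let $r\in Z^\circ$ be a smooth point. By Lemma~\ref{lem:tangent} and
Proposition~\ref{prop:abelian}, there is an abelian $\fe$ with
\[
 \dim(T_rZ\cap\Lambda^2\fe)\ge\binom a2-O(n^{19/5}).
\]
In particular $\dim\fe\ge a-O(n^{9/5})$. By Lemma~\ref{lem:squarezero},
$\fe\cap\fa(J)$ has codimension at most $2n+2$ in $\fe$ for some $J$ of
corank zero. So $\dim\fe\le a+2n+2$.

Apply Lemma~\ref{lem:rank} to $\delta(x)=x\cdot r$ on $C=\fe$. By
\eqref{eq:schouten} and Lemma~\ref{lem:tangent}, the kernel of $\partial$
contains $T_rZ\cap\Lambda^2\fe$. Thus $\rk\partial=O(n^{19/5})$, and
part~(i) gives $\rk\delta=O(n^{19/10})$. Consequently
$\dim(\g_r\cap\fa(J))\ge a-O(n^{19/10})$, and Corollary~\ref{cor:t} yields
\begin{equation}\label{eq:first}
 t=O(n^{9/10}).
\end{equation}

\emph{Counting parameters.}
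Put $q=(2t+1)N$. Consider the constructible set of triples $(r,I,\fn)$ in
which $r\in Z^\circ$, the subspace $I$ is admissible of corank $t$ and width
at least five, and
\[
 \fa(I)\subseteq\fn=\g_r\cap\fc(I).
\]
It maps onto $Z^\circ$. The subspace $I$ depends on at most $N^2$
parameters. By \eqref{eq:dims}, the subspace $\fn/\fa(I)$ of
$\fc(I)/\fa(I)$ depends on at most $q^2$ more. Hence the fibre over some
pair $(I,\fn)$ contains a smooth irreducible locally closed subset
$Y\subseteq Z^\circ$ with $\dim Y\ge\dim Z-N^2-q^2$. Fix this pair, take
$r\in Y$, and put $T=T_rY$. Then
\[
 T\subseteq(\Lambda^2\g)^{\fn},\qquad \br rT=0.
\]

Let $\fz$ be the centre of the Lie algebra $\fn$. It contains $\fa(I)$. We
bound the three codimensions in the chain
\[
 T\ \supseteq\ T\cap\Lambda^2\fc(I)\ \supseteq\ T\cap\Lambda^2\fn
 \ \supseteq\ T\cap\Lambda^2\fz.
\]
The first is at most $18N^2$ by Lemma~\ref{lem:invariants}. For the second,
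apply Lemma~\ref{lem:rank}(iii) to $\delta(x)=x\cdot r$ on $C=\fc(I)$. This
map has kernel $\fn$ and rank at most $q$, so the codimension is at most
$3q^2$. For the third, let $(e_i)$ and $(e^i)$ be dual bases of $\fn$ and
$\fn^*$, and take
\[
 C=\fn,\qquad F=\fn^*\oplus\fn,\qquad \delta(x)=\sum_ie^i\wedge[e_i,x].
\]
Here $\ker\delta=\fz$, $\rk\delta\le q$, and
$\partial X=\sum_ie^i\wedge(e_i\cdot X)$. Thus $\ker\partial$ contains
$T\cap\Lambda^2\fn$, and the third codimension is also at most $3q^2$.
Altogether,
\begin{equation}\label{eq:count}
 \dim Z\le\binom{\dim\fz}2+19N^2+7q^2
 =\binom{\dim\fz}2+O\bigl((t+1)^2n^2\bigr).
\end{equation}

\emph{Improving the corank.}
For $0\le d\le a$ we have
$\binom a2-\binom d2\ge(a-d)(a-1)/2\ge(a-d)n^2/10$. The hypothesis on $Z$
and \eqref{eq:count} therefore give
\[
 \dim\fz\ge a-n/100-O\bigl((t+1)^2\bigr).
\]
The algebra $\fz$ is abelian, kills $r$, and lies between $\fa(I)$ and
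$\fc(I)$. By Lemma~\ref{lem:squarezero}, there is an admissible $J$ of
corank zero with
\[
 \dim(\g_r\cap\fa(J))\ge a-\kappa,\qquad
 \kappa=n/100+O\bigl((t+1)^2\bigr).
\]
By \eqref{eq:first}, we have $\kappa\le n^2/2000$ for large $n$. Since
$t(r)=t$, Corollary~\ref{cor:t} gives
\[
 t\le\frac45+O\Bigl(\frac{(t+1)^2}n\Bigr)\le\frac45+O(n^{-1/10})(t+1).
\]
For large $n$ this implies $t<1$.
\end{proof}

\subsection{Invariant solutions}

Let $\g$ be simple of rank at least two. Using the Killing form, we identify
$\Lambda^2\g$ with the skew operators on $\g$, and write $d(y)$ for the
element corresponding to $\ad y$. We use Kostant's decomposition
\cite{Kostant}
\begin{equation}\label{eq:kostant}
 \Lambda^2\g=d(\g)\oplus\bigoplus_\gamma V(2\theta-\gamma).
\end{equation}
Here $\theta$ is the highest root, $\gamma$ runs over the simple roots not
orthogonal to $\theta$, and $V(\lambda)$ is irreducible of highest weight
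$\lambda$. We also use the following standard fact. For a grading of $\g$
defined by a dominant coweight, the vectors of an irreducible module killed
by $\g_{>0}$ are exactly those of top degree.

\begin{lemma}\label{lem:ad}
If $y\ne0$, then $d(y)\notin\cT(\g)$.
\end{lemma}

\begin{proof}
The set $d^{-1}(\cT(\g))$ is a closed $G$-stable cone. If it is nonzero, it
contains a highest root vector $e$. Complete $e$ to an
$\mathfrak{sl}_2$-triple $(e,h,f)$ and put $A=\ad e$. Since the rank is at
least two, there are $u,v$ of $h$-weight $-1$ with $[u,v]=f$. From
$A^2u=A^2v=0$ we get $2[Au,Av]=A^2f=-2e$. Also $Af=h$, and $Au,Av$ have
weight one. By \eqref{eq:bracket}, the value of $\CYB(d(e))$ on $(u,v,f)$ is
a nonzero multiple of
\[
 (f,[Au,Av])+(u,[Av,Af])+(v,[Af,Au])=-(e,f)+(e,f)+(e,f)\ne0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $I$ be admissible of corank zero and width at least five. Put
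$\fa=\fa(I)$ and $\fu=\fc(I)$. The $\fa$-invariant elements of $\cT(\g)$ are
exactly those of $\cT(\fu)$. Moreover:
\begin{enumerate}
\item[(i)] if $N$ is even, then $\cT(\fu)=\Lambda^2\fa$;
\item[(ii)] if $N$ is odd, then $\cT(\fu)$ has dimension
$\binom a2+a+2n-2$. Its only component of this dimension is the closure of
the set of elements displayed in Theorem~\textup{B(ii)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\fa$ is central in $\fu$, every element of $\cT(\fu)$ is invariant.
Conversely, let $r\in\cT(\g)$ be invariant.

\emph{Even $N$.}
There is a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_1=\fa=\fu$. The
roots $\gamma$ in \eqref{eq:kostant} have degree zero, since $w(I)\ge5$. So
each $V(2\theta-\gamma)$ has top degree two, and
\begin{equation}\label{eq:inv-even}
 (\Lambda^2\g)^{\fa}=d(\fa)\oplus\Lambda^2\fa.
\end{equation}
Write $r=d(y)+r'$ accordingly. The part of $\CYB(r)$ of degree two is
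$\CYB(d(y))$. Hence $y=0$ by Lemma~\ref{lem:ad}.

\emph{Odd $N$.}
Write $U=U'\oplus\C u_0$ orthogonally, with $I\subset U'$. Then
$\g=\g'\oplus\fm$, where $\g'=\mathfrak{so}(U')$, $\fm\cong U'$ and
$[\fm,\fm]\subseteq\g'$. Grade $\g$ so that $\g_1\cong I$ lies in $\fm$ and
$\g_2=\fa$. We have
\[
 \Lambda^2\g=\Lambda^2\g'\oplus(\g'\otimes\fm)\oplus\Lambda^2\fm.
\]
The invariants in the first summand are given by \eqref{eq:inv-even} for
$\g'$. The second summand is the sum of three irreducible $\g'$-modules,
with highest weights $2\epsilon_1+\epsilon_2$,
$\epsilon_1+\epsilon_2+\epsilon_3$ and $\epsilon_1$. Their top degrees are
$3$, $3$ and $1$, and the last is $d(\fm)$. The third summand is irreducible
of top degree two. Writing $d'$ for the map $d$ of $\g'$, we obtain
\[
 r=d(x)+\bigl(d'(y)+r_2\bigr)+r_3+r_4,
\]
where $x\in\g_1$, $y\in\fa$, $r_2\in\Lambda^2\g_1$, $r_3\in\g_1\wedge\fa$
and $r_4\in\Lambda^2\fa$. The four terms have degrees $1,2,3,4$.

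The part of $\CYB(r)$ of degree two gives $x=0$, by Lemma~\ref{lem:ad}. The
part of degree four is then $\CYB(d'(y)+r_2)$. Its component in
$\Lambda^3\g'$ is $\CYB(d'(y))$, so $y=0$. Now $\CYB(r_2)=0$, so the carrier
of $r_2$ is a subalgebra contained in $\g_1$. The bracket
$\Lambda^2\g_1\to\fa$ is an isomorphism, so this carrier has dimension at
most one and $r_2=0$. Hence $r\in\cT(\fu)$, the term $r_4$ is arbitrary, and
the only remaining equation is $\CYB(r_3)=0$.

Write $r_3=\sum_{i=1}^\rho x_i\wedge z_i$, where the $x_i$ are a basis of a
subspace $\Pi\subseteq\g_1$ and the $z_i$ are a basis of a subspace
$\Pi'\subseteq\fa$. If $r_3$ is a solution, its carrier $\Pi\oplus\Pi'$ is a
subalgebra. Thus $[\Pi,\Pi]\subseteq\Pi'$, which gives
$\binom\rho2\le\rho$ and $\rho\le3$. The solutions with $\rho\le1$ depend on
$a+n-1$ parameters. If $\rho=3$, then $\Pi'=[\Pi,\Pi]$, and there are at
most $3(n-3)+9$ parameters. If $\rho=2$, then $\CYB(r_3)$ is a nonzero
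multiple of $[x_1,x_2]\wedge z_1\wedge z_2$, so the condition
$[\Pi,\Pi]\subseteq\Pi'$ is also sufficient. Choosing $\Pi$, $\Pi'$ and
$r_3$ in turn gives an irreducible family of dimension
\[
 2(n-2)+(a-2)+4=a+2n-2.
\]
This exceeds the other two counts. After a change of bases, each member of
this family has the form $x_1\wedge z+x_2\wedge[x_1,x_2]$.
\end{proof}

\begin{theorem}\label{thm:structure}
For all sufficiently large $n$, every irreducible closed
$Z\subseteq\cT(\g)$ with $\dim Z\ge\binom a2-n^3/1000$ lies in
$G\cdot\cT(\fu)$ for some $\fu=\fc(I)$, where $I$ has corank zero and width
at least five.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:tzero} and~\ref{prop:invariant}, $Z$ is covered by
the sets $G\cdot\cT(\fu)$. There are finitely many of them. Each is closed,
because $\cT(\fu)$ is stable under a parabolic subgroup. Since $Z$ is
irreducible, it lies in one of them.
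\end{proof}

As $a\le\alpha$, this proves Theorem~C.

\subsection{The exact dimension formula}

Let $I$, $\fa$ and $\fu$ be as in Proposition~\ref{prop:invariant}. Let $P$
be the stabiliser of $I$ in $G$, and let $S_I$ be the unique largest
component of $\cT(\fu)$. It is $P$-stable.

\begin{lemma}\label{lem:recover}
A general $r\in S_I$ does not belong to $\Lambda^2\fc(I')$ for any other
admissible $I'$ of corank zero. Consequently,
$\dim G\cdot S_I=\dim S_I+\dim\fu$.
\end{lemma}

\begin{proof}
Let $\ff$ be the carrier of $r$. Since $S_I\supseteq\Lambda^2\fa$, we have
$\dim\ff\ge\dim\fa-1$. The image of $\ff$ in $\fu/\fa$ has dimension zero
for even $N$ and two for odd $N$. So $\ff\cap\fa$ has codimension at most
three in $\fa$, and \eqref{eq:dims} gives $(\ff\cap\fa)U=I$. For odd $N$ we
also have $\ff U\not\subseteq I$. In both cases $\ff U=I^\perp$. If
$\ff\subseteq\fc(I')$, then $I^\perp\subseteq I'^\perp$ and $I'=I$. The map
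$G\times_PS_I\to G\cdot S_I$ is therefore generically injective, and
$\dim G/P=\dim\fu$.
\end{proof}

\begin{theorem}\label{thm:exact}
For all sufficiently large $n$, the dimensions and maximal-dimensional
components of $\cT(\g)$ and $\cB(\g)$ are those stated in Theorem~B.
\end{theorem}

\begin{proof}
Since $\dim\cT(\g)\ge\binom a2$, the bound \eqref{eq:BD} shows that
$\cB(\g)$ and $\cT(\g)$ have the same largest components. By
Theorem~\ref{thm:structure}, each of them has the form $G\cdot S$, with $S$
a component of some $\cT(\fu)$. The connected group $P$ preserves $S$, so
$\dim G\cdot S\le\dim S+\dim\fu$. By Lemma~\ref{lem:recover}, the largest
components are therefore the varieties $G\cdot S_I$ of greatest dimension,
and non-conjugate subspaces $I$ give distinct varieties.

For even $N$, the dimension of $G\cdot S_I$ is $\binom{\dim\fu+1}2$. It is
greatest when $\dim\fu=\alpha$. For $\mathfrak{sl}_n$ this means that
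$\dim I_+$ is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. The maximal
isotropic subspaces form one $G$-orbit for $\mathfrak{sp}_{2n}$ and two for
$\mathfrak{so}_{2n}$.

For odd $N$ there is one orbit, and $\dim\fu=a+n$. Since $\alpha=a+1$, the
dimension is
\[
 \binom a2+(a+2n-2)+(a+n)=\binom{\alpha+1}2+3(n-1).\qedhere
\]
\end{proof}

\section{Examples in type \texorpdfstring{$A$}{A}}\label{sec:examples}

The first example compares Theorem~B with known solutions in small rank. The
second exhibits components below the maximal dimension.

\begin{example}\label{ex:small}
The stabiliser $\mathfrak p\subset\mathfrak{sl}_n$ of a line carries a
nondegenerate $2$-coboundary, by a result of Elashvili; see
\cite[Introduction]{GG1}. The coboundaries form a space of dimension
$\dim[\mathfrak p,\mathfrak p]=n^2-n-1$. The inverses of the nondegenerate
ones are solutions with carrier $\mathfrak p$. Varying the line gives
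$\dim\cT(\mathfrak{sl}_n)\ge n^2-2$. For $n=2,3,4,5$ this bound is
$2,7,14,23$, while $\binom{\alpha+1}2$ is $1,3,10,21$. Thus the formula of
Theorem~B fails for $2\le n\le5$.
\end{example}

\begin{example}
Let $\fu_k\subset\mathfrak{sl}_n$ be the standard nilradical attached to a
$k$-dimensional subspace, where $|k-n/2|\le\sqrt n/16$. Then
$\dim\fu_k\ge a-n/256$, so $\Lambda^2\fu_k$ has dimension at least
$\binom a2-n^3/1024$. By Theorem~\ref{thm:structure} and
Lemma~\ref{lem:recover}, for large $n$ the varieties
$G\cdot\Lambda^2\fu_k$ are distinct irreducible components of
$\cT(\mathfrak{sl}_n)$, of dimensions $\binom{k(n-k)+1}2$.
\end{example}

\section{Applications to the quantum Yang--Baxter equation}
\label{sec:quantum}

The tangent cone to $\cQ_n$ at the identity consists of classical solutions
in $\mathfrak{gl}_n$. We therefore begin by passing from
$\g=\mathfrak{sl}_n$ to $\mathfrak{gl}_n$. In this section
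$a=\lfloor n^2/4\rfloor$.

\begin{proposition}\label{prop:gl}
For all sufficiently large $n$, $\dim\cT(\mathfrak{gl}_n)=a(a+3)/2$. This is
the dimension of the closed cone $G\cdot\Lambda^2(\C1\oplus\fu)$, where
$\fu$ is a standard nilradical of dimension $a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:recover}, the cone has dimension $\binom a2+2a=a(a+3)/2$.
By \eqref{eq:schouten}, an element $r+1\wedge x$, with $r\in\Lambda^2\g$ and
$x\in\g$, is a solution exactly when $r\in\cT(\g)$ and $x\cdot r=0$.

Let $Y$ be a largest component of $\cT(\mathfrak{gl}_n)$. Its image in
$\cT(\g)$ has dimension at least $\binom a2-n^2$. By
Theorem~\ref{thm:structure}, this image lies in $G\cdot\Lambda^2\fu$ for a
standard nilradical $\fu=\fa(I)$. Comparing dimensions, we see that
$b=\dim\fu$ equals $a-O(1)$, so $w=w(I)\ge n/10$. Moreover,
\[
 \dim Y\le b+\dim S,\qquad
 S=\{(r,x)\in\Lambda^2\fu\times\g:x\cdot r=0\}.
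\]

Let $x\notin\fu$ and put $\rho=\dim[x,\fu]$. The algebra $\fu$ is its own
centraliser in $\g$, so Proposition~\ref{prop:shrink} with $k=2$ gives
$\rho\ge w/8$. Apply Lemma~\ref{lem:rank} with $C=\fu$,
$F=\mathfrak{gl}_n$ and $\delta(y)=1\wedge[x,y]$, so that
$\partial r=1\wedge(x\cdot r)$. The equation $x\cdot r=0$ imposes at least
\[
 \max\{\rho(b-3\rho),\ (\rho^2-10\rho)/12\}>n^2
\]
independent conditions on $r\in\Lambda^2\fu$. For the last inequality, use
the first term if $\rho\le b/6$ and the second otherwise. The part of $S$
with $x\notin\fu$ thus has dimension less than $\binom b2$. Hence
$\dim S=\binom b2+b$, and $\dim Y\le\binom a2+2a$.
\end{proof}

\begin{theorem}\label{thm:quantum}
The local dimensions of $\cQ_n$ and $\cQ_n^u$ at the identity are those
stated in Theorem~D.
\end{theorem}

\begin{proof}
Put $R=1+X$. The lowest-order term of the quantum Yang--Baxter equation is
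$\CYB(X)$, and that of $R_{21}R-1$ is $X+X_{21}$. The tangent cones to
$\cQ_n$ and $\cQ_n^u$ at the identity therefore lie in
$\cR(\mathfrak{gl}_n)$ and $\cT(\mathfrak{gl}_n)$, respectively. The
dimension of a tangent cone equals the local dimension. The upper bounds now
follow from Theorem~\ref{thm:universal}, with $\alpha(\mathfrak{gl}_n)=a+1$,
and from Proposition~\ref{prop:gl}.

For the lower bounds, let $\fu$ be a standard nilradical of dimension $a$.
The associative algebra $A=\C1\oplus\fu$ is commutative, so
$A\otimes A\subseteq\cQ_n$. This space contains the identity and has
dimension $(a+1)^2$. If $r\in\Lambda^2A$, then $R=\exp r$ lies in
$A\otimes A$ and satisfies $R_{21}=R^{-1}$. The exponential is a local
analytic isomorphism at zero, and it maps the cone $G\cdot\Lambda^2A$, of
dimension $a(a+3)/2$, into $\cQ_n^u$.
\end{proof}

\end{document}
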